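\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\title{The second moment of the size of the $2$-Selmer group\\ via Lagrangian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhargava, Shankar, and Swaminathan showed that $|\Sel_2(E)|^2$ is at most $15$ on average over elliptic curves $E/\Q$ ordered by height. We give a short proof, by counting integral points on the cone over the Lagrangian Grassmannian of $\Q^2\otimes\Q^2\otimes\Q^2$.
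\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statements of main results}

An elliptic curve over $\Q$ has exactly one model
\[
E_{A,B}\colon y^2=x^3+Ax+B
\]
with $A,B\in\Z$ such that no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Its height is $H(E_{A,B})=\max\{4|A|^3,27B^2\}$. Bhargava and Shankar~\cite{BS} proved that $|\Sel_2(E)|$ has average $3$ in this ordering. The purpose of this article is to give a simpler proof of the following theorem of Bhargava, Shankar, and Swaminathan on the next moment.

\begin{theorem}[{\cite[Theorem 1.1]{BSS}}]\label{thm-main}
We have
\[
\limsup_{X\to\infty}\frac{\sum_{H(E)\le X}|\Sel_2(E)|^2}{\#\{E: H(E)\le X\}}\le 15.
\]
The same bound holds when $E$ is restricted to any large family.
\end{theorem}

Large families, defined in \S\ref{sec-background}, allow any finite set of congruence conditions and suitable infinite sets of them. We also recover the companion result on genus-$1$ curves.

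\begin{theorem}[{cf.~\cite[Theorem 1.2]{BSS}}]\label{thm-main2}
Order the pairs $(E,\sigma)$, where $\sigma$ is a nontrivial locally soluble $2$-covering of $E$, by the height of $E$. Then the limsup of the average of $|\Sel_2(E)|$ over these pairs is at most $6$.
\end{theorem}

Both theorems follow from a single estimate. Write $\Delta=4A^3+27B^2$. Let $\Sigma_\infty\subset\R^2$ be compact, let $\Sigma_p\subset\Z_p^2$ be closed for each prime $p$, and put
\[
\EE_\Sigma(X)=\{(A,B)\in\Z^2:\ \Delta\ne0,\ (A/X^2,B/X^3)\in\Sigma_\infty,\ (A,B)\in\Sigma_p\text{ for all }p\}.
\]

\begin{theorem}\label{thm-key}
Writing $s=|\Sel_2(E_{A,B})|$, we have
\[
\limsup_{X\to\infty}X^{-5}\sum_{(A,B)\in\EE_\Sigma(X)}(s-1)(s-2)\le 8\prod_v\Vol(\Sigma_v).
\]
\end{theorem}

Poonen and Rains~\cite{PR} conjecture that the $m$th moment of $|\Sel_2(E)|$ equals $\prod_{i=1}^m(2^i+1)$, so the bound $15$ should be sharp. The matching lower bound is conditional on a tail estimate in~\cite{BSS}, and we do not consider it. The only earlier proof of Theorem~\ref{thm-main} that we know of is that of~\cite{BSS}, which is extended to other Selmer structures in~\cite{BSS2}. We use no result from either paper. The ideas that we borrow are identified in \S\ref{sec-summary}.

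\subsection{Background on binary quartic forms and Selmer groups}\label{sec-background}

We write a binary quartic form $f(x,y)$ as the polynomial $f(t)=f(t,1)=at^4+bt^3+ct^2+dt+e$. The group $\PGL_2$ acts by $(\gamma f)(x,y)=(\det\gamma)^{-2}f((x,y)\gamma)$, preserving
\[
I=12ae-3bd+c^2\quad\text{and}\quad J=72ace+9bcd-27ad^2-27eb^2-2c^3.
\]
We call $\iota(f)=(-I/48,-J/1728)$ the \emph{invariants} of $f$. A form over a field $k$ is \emph{soluble} if its value at some nonzero vector of $k^2$ is a square, possibly $0$.

Let $k$ have characteristic $0$. If an algebraic group $G$ acts on a variety with a $k$-point $x$, then the $G(k)$-orbits of $k$-points in $G(\bar k)x$ correspond bijectively to the kernel of $H^1(k,G_x)\to H^1(k,G)$, where $G_x$ is the stabilizer. The orbit of $gx$ corresponds to the cocycle $\tau\mapsto g^{-1}\tau(g)$; see~\cite[Proposition 1]{BG}.

Let $E=E_{A,B}$ be an elliptic curve over $k$, with Kummer map $\delta\colon E(k)\to H^1(k,E[2])$. We use the following classical facts on $2$-descent; see~\cite{BSD,Cr}, \cite[\S4.1]{BH}, and~\cite[\S3]{BS}, where the forms are ours divided by $4$.
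\begin{itemize}
\item[(F1)] The quartics over $\bar k$ with invariants $(A,B)$ are separable and form one $\PGL_2(\bar k)$-orbit. It contains $f_O=4(t^3+At+B)$, whose stabilizer is $E[2]$, acting on the $x$-line through translations. Thus each quartic $f$ over $k$ with these invariants has a class $[f]\in H^1(k,E[2])$.
\item[(F2)] We have $[f]=0$ if and only if $f$ has a zero in $\BP^1(k)$, and $[f]\in\delta(E(k))$ if and only if $f$ is soluble.
\item[(F3)] For $P=(x_0,y_0)\in E(k)$, the form $f_P(t)=t^4-6x_0t^2+8y_0t-3x_0^2-4A$ has invariants $(A,B)$ and class $\delta(P)$.
\item[(F4)] If $k=\Q$, then every element of $\Sel_2(E)$ is the class of a quartic over $\Q$.
\item[(F5)] If $k=\Q_v$, then $|E(\Q_v)/2E(\Q_v)|=|2|_v^{-1}\,|E(\Q_v)[2]|$.
\end{itemize}

Following~\cite[\S3]{BS}, we say that $\Sigma$ defines a \emph{large family} if three conditions hold. First, $\Sigma_\infty$ is the set of real pairs of height at most $1$, possibly intersected with $\{\Delta\ge0\}$ or $\{\Delta\le0\}$. Second, each $\Sigma_p$ avoids $p^4\Z_p\times p^6\Z_p$, has positive measure, and has boundary of measure $0$. Third, for all large $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid\Delta$. Then $\EE_\Sigma(X)$ is the set of members of the family of height at most $X^6$. The family of all elliptic curves is large. For any large family, $\prod_v\Vol(\Sigma_v)>0$, and the first-moment results of~\cite[Theorem 1.1 and \S3]{BS} state that
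\begin{equation}\label{eq-first}
\#\EE_\Sigma(X)\sim X^5\prod_v\Vol(\Sigma_v)\qquad\text{and}\qquad \sum_{(A,B)\in\EE_\Sigma(X)}s\sim 3\,\#\EE_\Sigma(X).
\end{equation}
These are also an input to~\cite{BSS}. We need them only to pass from Theorem~\ref{thm-key} to Theorems~\ref{thm-main} and~\ref{thm-main2}.

\subsection{Summary of the proof}\label{sec-summary}

The number $(s-1)(s-2)$ counts triples of nonzero Selmer elements with sum $0$. We parametrize such triples in a way that treats their three members alike.

The space $V=\Q^2\otimes\Q^2\otimes\Q^2$ is symplectic. Let $Y\subset\wedge^4V$ be the cone over its Lagrangian Grassmannian. A point of $Y$ determines three binary quartic forms, one for each tensor factor. They have the same invariants, their classes sum to $0$, and these classes determine the orbit of the point under $G=\PGL_2^3$. One explicit formula, in the coordinates of three collinear points of $E$, provides integral representatives.

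A ball of radius $X$ contains about $X^5$ integral points of $Y$, the constant being a product of local volumes. When the ball is moved by $g\in G(\R)$, the number of relevant points is at most $X^5$ times an integrable function on $G(\Z)\backslash G(\R)$. Fatou's lemma then bounds the average of $(s-1)(s-2)$ by the Tamagawa number of $G$, which is $2^3=8$. Finally, $s^2=(s-1)(s-2)+3s-2$ has average at most $8+9-2=15$.

Our starting point was a definition in~\cite[\S4.2]{BSS}. There one fixes a quartic with leading coefficient $a$, makes it monic, and counts symmetric $4\times4$ matrices that are \emph{special at $a$}, meaning that their $i\times i$ minors are divisible by $a^{i-1}$. This says exactly that $a$ and the matrix are coordinates of an integral point of $Y$. Working on $Y$ removes the longest parts of that proof:
\begin{itemize}
\item The construction of ideals in rings attached to binary forms, and the case analysis that produces special representatives \cite[\S\S2--4]{BSS}, are replaced by one determinant (Lemma~\ref{lem-line}).
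\item The skewed regions caused by small $a$, the auxiliary count of $\SL_4(\Z)$-orbits with its eighteen cases, and the separate cusp estimate \cite[\S\S6.1, 6.3]{BSS} are replaced by one comparison of a sum with an integral (\S\ref{sec-cusp}).
\item No power-saving error term, Selberg sieve, or estimate for truncated local masses is needed.
\end{itemize}

The use of a character sum over matrices of rank at most $1$ in \S\ref{sec-ball} comes from~\cite[\S6.2]{BSS}. The count proved there is a version of the known equidistribution of rational points on flag varieties~\cite{FMT,Pe}; we prove it directly. Triples of quartics whose classes sum to $0$ were studied by Fisher~\cite{Fi}, who attaches a $(2,2,2)$-form to them, also starting from three collinear points. Forming covariants by slicing a tensor is a method of Bhargava and Ho~\cite{BH}, and our use of self-adjoint operators follows Bhargava and Gross~\cite{BG}. The last section is Bhargava's averaging method~\cite{Bh,BS}, written adelically in the spirit of Poonen's account~\cite{Po}.

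\section{Algebraic preliminaries}

In this section we introduce the cone $Y$ (\S\ref{sec-cone}), its invariant measure (\S\ref{sec-measure}), and the three quartics attached to a point of $Y$ (\S\ref{sec-res}).

\subsection{The Lagrangian cone}\label{sec-cone}

Let $V$ be the free module of rank $8$ consisting of polynomials in $t_1,t_2,t_3$ of degree at most $1$ in each variable. For $K\subset\{1,2,3\}$, let $u_K$ be the coefficient of $\prod_{i\in K}t_i$ in $u\in V$. The form
\[
\omega(u,v)=\sum_K(-1)^{|K|}u_Kv_{K^c}
\]
is the tensor cube of the determinant form on $\langle1,t\rangle$, so it is alternating and unimodular. Let $W=\wedge^4V$, with the basis given by wedges of monomials, and let $\|\cdot\|$ be the sup norm on $W(\R)$.

Let $Y\subset W$ be the variety of nonzero vectors $v_1\wedge v_2\wedge v_3\wedge v_4$ with all $\omega(v_i,v_j)=0$. It is smooth and irreducible of dimension $11$, and $Y\cup\{0\}$ is closed in $W$. Over any field, $\Symp(V)$ acts transitively on its points. We put $Y_\Z=Y(\Q)\cap W(\Z)$ and $Y_{\Z_p}=Y(\Q_p)\cap W(\Z_p)$.

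Write $V=t_1M\oplus M$, where $M$ has basis $(e_1,\dots,e_4)=(t_2t_3,t_2,t_3,1)$. The form $\langle u,u'\rangle=\omega(u,t_1u')$ on $M$ is symmetric, and the dual basis is $(e_1^*,\dots,e_4^*)=(1,-t_3,-t_2,t_2t_3)$. Let $U$ be the space of symmetric $4\times4$ matrices. For a scalar $a$ and $S\in U$, put
\[
w(a,S)=a\bigwedge_{i=1}^4\Bigl(t_1e_i+\sum_jS_{ij}e_j^*\Bigr).
\]
Let $a(w)$ be the coefficient of $t_1e_1\wedge\dots\wedge t_1e_4$ in $w$. Then $(a,S)$ is a system of coordinates on the open subset $a(w)\neq0$ of $Y$. Up to sign, the coordinates of $w(a,S)$ in $W$ are $a$ times the minors of $S$ of all sizes from $0$ to $4$.

\subsection{The invariant measure}\label{sec-measure}

The group $\Symp(V)(\bar\Q)$ is generated by the translations $w(a,S)\mapsto w(a,S+S')$ and the inversion $w(a,S)\mapsto w(a\det S,-S^{-1})$. The map $S\mapsto-S^{-1}$ has Jacobian $(\det S)^{-5}$, so all of these preserve
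\[
\mu=a^4\,da\,dS,\qquad\text{where } dS=\prod_{i\le j}dS_{ij}.
\]
Hence $\mu$ extends to an invariant volume form on $Y$. Scaling by $\lambda$ multiplies it by $\lambda^5$. Let $\mu_v$ be the associated measure on $Y(\Q_v)$; proper subvarieties have measure $0$. Put $h(S)=\|w(1,S)\|$.

\begin{lemma}\label{lem-vol}
Bounded subsets of $Y(\Q_v)$ have finite measure. Moreover,
\[
\int_{U(\R)}h(S)^{-5}\,dS<\infty\qquad\text{and}\qquad\mu_p(Y_{\Z_p})=1+O(p^{-2}).
\]
\end{lemma}

\begin{proof}
The shell $\frac12\le\|w\|\le1$ in $Y(\R)$ is compact. By homogeneity, the set $\|w\|\le1$ therefore has finite measure, and this measure is $\frac25\int h^{-5}\,dS$.

The primitive vectors of $Y_{\Z_p}$ reduce to points of $Y(\F_p)$, of which there are $(p-1)\prod_{i=1}^4(p^i+1)$. The fibres of reduction are permuted transitively by $\Symp(V)(\Z_p)$, and the fibre $\{a\equiv1,\ S\equiv0\}$ has measure $p^{-11}$. By homogeneity,
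\[
\mu_p(Y_{\Z_p})=\frac{1-p^{-1}}{1-p^{-5}}\prod_{i=1}^4(1+p^{-i})=1+O(p^{-2}).\qedhere
\]
\end{proof}

\subsection{The action of $\PGL_2^3$ and the three resolvents}\label{sec-res}

After homogenizing each $t_i$, the group $\GL_2^3$ acts on $V$ by substitution. Twisting the induced action on $W$ by $\prod_i(\det\gamma_i)^{-2}$ gives an action of $G=\PGL_2^3$ on $W$, defined over $\Z$. Since $G(\bar\Q)$ is the image of $\SL_2(\bar\Q)^3$, which preserves $\omega$, the group $G$ preserves $Y$ and $\mu$.

Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. Write each $v\in V$ as the row of its coefficients with respect to $(t_jt_l,t_j,t_l,1)$; these are linear polynomials in $t=t_i$. The \emph{resolvent} $f_i$ is the linear map from $W$ to binary quartic forms that sends $v_1\wedge\dots\wedge v_4$ to the determinant of the four rows. Since $\gamma_j\otimes\gamma_l$ has determinant $(\det\gamma_j\det\gamma_l)^2$, we have
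\[
f_i(\gamma w)=\gamma_if_i(w)\qquad\text{for }\gamma=(\gamma_1,\gamma_2,\gamma_3)\in G.
\]
Permutations of the variables preserve $\omega$, and the cyclic ones permute the resolvents cyclically. If $T$ is the self-adjoint operator $e_i\mapsto\sum_jS_{ij}e_j^*$ on $M$, then
\begin{equation}\label{eq-charpoly}
f_1(w(a,S))=a\det(t+T).
\end{equation}
For every $w$, the leading coefficient of $f_1(w)$ is $a(w)$.

Put $\iota(w)=\iota(f_1(w))$, and let $Y_{A,B}$ be the fibre of $\iota$ in $Y$ over $(A,B)$. We call $w\in Y$ \emph{nondegenerate} if $\Delta(\iota(w))\ne0$. We call $w\in W(k)$ \emph{soluble} if its three resolvents are soluble.

\section{Parametrization of triples of $2$-Selmer elements}

We first classify the rational orbits on $Y_{A,B}$ (\S\ref{sec-rat}). We then find small representatives for the soluble orbits over each completion of $\Q$ (\S\ref{sec-int}), and express $\mu$ in terms of orbits (\S\ref{sec-jac}).

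\subsection{Construction of rational orbits}\label{sec-rat}

Let $E=E_{A,B}$ be an elliptic curve over a field $k$ of characteristic $0$. Our base point is
\[
\kappa(A,B)=2\,(t_1-t_2)\wedge(t_1-t_3)\wedge(t_1t_2t_3-At_1-2B)\wedge(t_1t_2+t_2t_3+t_3t_1+A).
\]
For all $A$ and $B$, the four factors are independent and pairwise orthogonal, so $\kappa(A,B)\in Y$. The first two factors allow us to replace $At_1$ by $At_2$ or $At_3$. Hence a permutation of the variables multiplies $\kappa(A,B)$ by its sign, and all three resolvents are equal to
\[
2\det\begin{pmatrix}0&-1&0&t\\0&0&-1&t\\t&0&0&-At-2B\\1&t&t&A\end{pmatrix}=4(t^3+At+B)=f_O.
\]

\begin{proposition}\label{prop-geom}
The group $G(\bar k)$ acts transitively on $Y_{A,B}(\bar k)$. The stabilizer of $\kappa(A,B)$ is
\[
\Gamma=\{(Q_1,Q_2,Q_3)\in E[2]^3:Q_1+Q_2+Q_3=0\}.
\]
\end{proposition}

\begin{proof}
We work over $\bar k$. Fix a quartic $f$ with invariants $(A,B)$ and leading coefficient $a\ne0$. By (F1), the first factor of $G$ moves any point of $Y_{A,B}$ into the set $\{w\in Y:f_1(w)=f\}$. By~\eqref{eq-charpoly}, this is the set of self-adjoint operators $T$ on $M$ with $a\det(t+T)=f$. The other two factors act on it by conjugation, through the isomorphism $\PGL_2^2\cong\SO(M)/\{\pm1\}$.

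Each such $T$ has distinct eigenvalues, and so has an orthonormal eigenbasis, unique up to signs once the eigenvalues are ordered. Thus $\SO(M)/\{\pm1\}$ acts transitively. The stabilizer of $T$ is the group of even sign changes modulo $\pm1$, which has order $4$. None of its nontrivial elements lies in the third factor of $G$: if $\gamma\in\SL_2$ and $(1\otimes\gamma)^2=1$, then $\gamma=\pm1$.

It follows that $G$ acts transitively on $Y_{A,B}$, with stabilizers of order $4\cdot4=16$ that meet the third factor trivially. By (F1), the stabilizer $\Gamma'$ of $\kappa(A,B)$ lies in $E[2]^3$, so it projects isomorphically onto the first two coordinates. It is also stable under permuting coordinates. Given $Q\in E[2]$, it therefore contains some $(Q,0,Q')$, hence $(0,Q,Q')$, hence their sum $(Q,Q,0)$, and hence $(Q,0,Q)$. Thus $\Gamma\subset\Gamma'$, and both groups have order $16$.
\end{proof}

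In particular, all three resolvents of any point of $Y_{A,B}$ have invariants $(A,B)$.

\begin{corollary}\label{cor-param}
The map $w\mapsto([f_1(w)],[f_2(w)],[f_3(w)])$ is a bijection from $G(k)\backslash Y_{A,B}(k)$ to the set of triples in $H^1(k,E[2])$ that have sum $0$ and whose members are classes of quartics over $k$. The stabilizer of $w$ in $G(k)$ has order $|E(k)[2]|^2$.
\end{corollary}

\begin{proof}
The orbits correspond to the kernel of $H^1(k,\Gamma)\to H^1(k,\PGL_2)^3$. The sequence $0\to\Gamma\to E[2]^3\to E[2]\to0$ splits, so $H^1(k,\Gamma)$ is the group of triples with sum $0$. Such a triple is in the kernel exactly when each member is the class of a quartic. If $w=\gamma\kappa(A,B)$, then $f_i(w)=\gamma_if_O$, so the $i$th member of the triple of $w$ is $[f_i(w)]$. Finally, since $\Gamma$ is abelian, conjugation by $\gamma$ identifies it with the stabilizer of $w$ over $k$.
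\end{proof}

By (F2) and (F3), the soluble orbits correspond to the triples in $E(k)/2E(k)$ with sum $0$.

\subsection{Construction of integral representatives}\label{sec-int}

Let $P_i=(x_i,y_i)$, for $i=1,2,3$, be nonzero points of $E(k)$ with sum $0$. They are cut out by a line $y=mx+n$, so that $x^3+Ax+B-(mx+n)^2=\prod_i(x-x_i)$. That is,
\begin{equation}\label{eq-line}
m^2=x_1+x_2+x_3,\qquad A-2mn=x_1x_2+x_2x_3+x_3x_1,\qquad n^2=B+x_1x_2x_3.
\end{equation}
Put $u_1=t_2t_3-x_1$, $u_2=t_3t_1-x_2$, $u_3=t_1t_2-x_3$, and
\[
v=t_1+t_2+t_3+2m,\qquad v'=t_1t_2t_3+2mu_1+x_1t_1+x_2t_2+x_3t_3-4n.
\]

\begin{lemma}\label{lem-line}
The vector $w=v\wedge(u_1-u_2)\wedge(u_1-u_3)\wedge v'$ lies in $Y_{A,B}(k)$, and its orbit corresponds to $(\delta(P_1),\delta(P_2),\delta(P_3))$.
\end{lemma}

\begin{proof}
We have $\omega(u_i,v)=1$ and $\omega(u_i,u_j)=\omega(u_i,v')=\omega(v,v')=0$, so the four factors are pairwise orthogonal. Next,
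\begin{align*}
f_1(w)&=\det\begin{pmatrix}0&1&1&t+2m\\1&0&-t&x_2-x_1\\1&-t&0&x_3-x_1\\t+2m&x_2&x_3&x_1(t-2m)-4n\end{pmatrix}\\
&=(t^2+2mt+x_2+x_3)^2-4(x_1t^2-2nt+x_2x_3).
\end{align*}
By~\eqref{eq-line} and $y_1=mx_1+n$, this equals $f_{P_1}(t+m)$. In particular, $w\neq0$.

The vector $w$ is unchanged if $u_1$ is replaced by $u_2$ or $u_3$ in $v'$. So the formula for $w$ is invariant under simultaneous cyclic permutation of the $t_i$ and the $x_i$, and $f_i(w)=f_{P_i}(t+m)$ for each $i$. Now apply (F3).
\end{proof}

\begin{proposition}\label{prop-int}
{\rm(a)} There is an integer $N_0\ge1$ such that, for every prime $p$, every nondegenerate soluble $G(\Q_p)$-orbit in $Y(\Q_p)$ with invariants in $\Z_p^2$ meets $N_0^{-1}W(\Z_p)$.

{\rm(b)} Some compact subset of $W(\R)$ meets every nondegenerate soluble $G(\R)$-orbit in $Y(\R)$ with invariants in $\Sigma_\infty$.
\end{proposition}

\begin{proof}
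The coordinates of the vector in Lemma~\ref{lem-line} are integer polynomials in $m$, $n$, and the $x_i$. By~\eqref{eq-line}, they are integral (resp., bounded) when $B$ and the $x_i$ are.

(a) For $r\ge1$, let $E_r\subset E(\Q_p)$ consist of the origin and the points with $v_p(x)\le-2r$. We recall from~\cite[IV.6.4, VII.2.1--2.2]{Si} that $E_r$ is a subgroup, that $E_2/E_5$ is cyclic of order $p^3$, and that $E(\Q_p)/E_1$ contains the group of nonsingular $\F_p$-points of the reduced equation. These statements hold for any integral Weierstrass equation. For $p\ge17$, the last group has order at least $p+1-2\sqrt p>8$, and at most $4$ of its elements are killed by $2$.

Take $r=1$ if $p\ge17$ and $r=5$ otherwise. In both cases, each coset of $2E(\Q_p)$ meets at least three cosets of $E_r$. Given three classes in $E(\Q_p)/2E(\Q_p)$ with sum $0$, we can therefore choose $P_1\notin E_r$ in the first, and then $P_2\notin E_r\cup(-P_1+E_r)$ in the second. The point $P_3=-P_1-P_2$ lies in the third class and not in $E_r$. Thus $x_i\in\Z_p$ if $p\ge17$, and $x_i\in p^{-10}\Z_p$ otherwise. Apply Lemma~\ref{lem-line}.

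(b) For the zero triple, use $\kappa(A,B)$. Any other triple occurs only when $E(\R)$ has two components, and it has exactly two nonzero members. It is then represented by the three points of order $2$, suitably ordered, and their $x$-coordinates are bounded.
\end{proof}

\subsection{A change of variables}\label{sec-jac}

Let $dg$ be a generator of the invariant top-degree forms on $G$ over $\Z$. It is bi-invariant. For the associated Haar measures, we have $\Vol(G(\Z_p))=(1-p^{-2})^3$ and, since $\PGL_2$ has Tamagawa number $2$ (see~\cite{We}),
\begin{equation}\label{eq-tam}
\Vol(G(\Q)\backslash G(\BA))=8,
\end{equation}
where $\BA$ is the ring of adeles of $\Q$.

\begin{proposition}\label{prop-jac}
There is a constant $c\in\Q^\times$ such that, for every place $v$ and every measurable $\phi\ge0$ on $Y(\Q_v)$,
\[
\int\phi\,d\mu_v=|c|_v\int_{\substack{(A,B)\in\Q_v^2\\ \Delta\ne0}}\frac1{|E_{A,B}(\Q_v)[2]|^2}\sum_{w\in G(\Q_v)\backslash Y_{A,B}(\Q_v)}\int_{G(\Q_v)}\phi(gw)\,dg\,dA\,dB.
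\]
\end{proposition}

\begin{proof}
Let $\Phi(g,A,B)=g\kappa(A,B)$. Since $\mu$ is $G$-invariant, $\Phi^*\mu=c(A,B)\,dg\,dA\,dB$ for some $c\in\Q[A,B]$. If $g_\lambda\in G$ is the substitution $t_i\mapsto\lambda t_i$, then $\lambda\kappa(A,B)=g_\lambda\kappa(\lambda^2A,\lambda^3B)$. Both $\mu$ and $dA\,dB$ scale by $\lambda^5$, so $c(\lambda^2A,\lambda^3B)=c(A,B)$, and $c$ is constant.

By Proposition~\ref{prop-geom}, the image of $\Phi$ contains the nondegenerate locus. As the source and target both have dimension $11$, we get $c\ne0$. Hence $\iota$ is smooth on that locus. The form $\mu/(dA\,dB)$ on $Y_{A,B}$ pulls back to $c\,dg$ under $g\mapsto gw$ for $w=\kappa(A,B)$, and therefore, by transitivity, for every $w\in Y_{A,B}$. Now integrate along the fibres of $\iota$. Each $G(\Q_v)$-orbit is open in its fibre and is covered $|E_{A,B}(\Q_v)[2]|^2$ times by $G(\Q_v)$.
\end{proof}

\section{Counting integral points on the cone}

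In this section we prove two estimates. The first is an upper bound that is uniform in the cusp. For $\xi=(\xi_1,\xi_2,\xi_3)$, let $\alpha(\xi)\in G(\R)$ have $i$th component $\operatorname{diag}(\xi_i^{-1},\xi_i)$.

\begin{theorem}\label{thm-cusp}
Let $\xi_1,\xi_2,\xi_3\ge1$ and $X>0$. The number of $w\in Y_\Z$ with $\|\alpha(\xi)^{-1}w\|\le X$ whose three resolvents have nonzero leading coefficients is $O\bigl((\xi_1\xi_2\xi_3)^{5/3}X^5\bigr)$, with an absolute implied constant.
\end{theorem}

The second has the sharp constant and needs no uniformity. A \emph{test function} is a family of upper semicontinuous, compactly supported functions $\phi_v\colon W(\Q_v)\to[0,\infty)$ such that $\phi_p$ is the characteristic function of $W(\Z_p)$ for almost all $p$. For $w\in W(\BA)$, we put $\phi_X(w)=\phi_\infty(w_\infty/X)\prod_p\phi_p(w_p)$.

\begin{theorem}\label{thm-ball}
For every test function $\phi$, we have
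\[
\limsup_{X\to\infty}X^{-5}\sum_{\substack{w\in Y(\Q)\\a(w)\ne0}}\phi_X(w)\le\prod_v\int\phi_v\,d\mu_v.
\]
\end{theorem}

\subsection{Slicing over the leading coefficient}

Translation of $S$ by $U(\Z)$ preserves $W(\Z)$. For an integer $a\ge1$, we may thus define
\[
\rho(a)=\#\{S\in U(\Q)/U(\Z):w(a,S)\in W(\Z)\}.
\]
This is finite because $aS$ must be integral, and it is multiplicative by the Chinese remainder theorem. By the Smith normal form, $w(p,S)$ is integral exactly when $pS$ is integral and has rank at most $1$ modulo $p$. The symmetric matrices of rank $1$ over $\F_p$ are the $\lambda zz^T$, where $\lambda\in\F_p^\times$ and $z$ runs over representatives for $\BP^3(\F_p)$. Hence $\rho(p)=p^4$.

Let $q(a)=\prod_{p^2\mid a}p^{v_p(a)}$ be the squareful part of $a$.

\begin{lemma}\label{lem-rho}
The sum $\sum_p\sum_{j\ge2}\rho(p^j)p^{-5j}$ converges. Moreover:
\begin{itemize}
\item[\rm(a)] $\sum_{a\le Z}\rho(a)\ll Z^5$ for all $Z>0$;
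\item[\rm(b)] the terms with $q(a)>L$ contribute at most $\varepsilon(L)Z^5$, where $\varepsilon(L)\to0$ as $L\to\infty$;
\item[\rm(c)] the terms with $a$ in a fixed set of density $0$ contribute $o(Z^5)$.
\end{itemize}
\end{lemma}

\begin{proof}
Computing in the coordinates $(a,S)$ gives $\mu_p(Y_{\Z_p})=(1-p^{-1})\sum_{j\ge0}\rho(p^j)p^{-5j}$. The terms $j=0,1$ sum to $1+p^{-1}$, so Lemma~\ref{lem-vol} shows that the others sum to $O(p^{-2})$. This proves the first claim, and shows that $\sum\rho(q)q^{-5}$ converges when $q$ runs over the squareful numbers.

If $q(a)=q$, then $\rho(a)=\rho(q)(a/q)^4$. So these $a\le Z$ contribute at most $\rho(q)q^{-5}Z^5$, which gives (a) and (b). Part (c) follows from (b), since $\rho(a)\ll_La^4$ when $q(a)\le L$.
\end{proof}

\subsection{Bounding the number of points in the cusp}\label{sec-cusp}

\begin{lemma}\label{lem-cube}
Let $D$ be a diagonal $4\times4$ matrix whose diagonal entries are at least $1$, and let $C\subset U(\R)$ be a translate of $[0,1)^{10}$. The number of points $w(a,S)\in Y_\Z$ with $S\in C$ and $\|w(a\det D,D^{-1}SD^{-1})\|\le X$ is
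\[
\ll X^5\int_{D^{-1}CD^{-1}}h(S)^{-5}\,dS,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
If the entries of $S'$ lie in $[-1,1]$, then translation by $\pm S'$ is a linear map on $W(\R)$ of bounded norm, so $h(S+S')\asymp h(S)$. Thus $h\asymp h_0$ on $D^{-1}CD^{-1}$ for some number $h_0$. The points in question satisfy $|a|\ll X/(h_0\det D)$, and each $a$ occurs at most $\rho(|a|)$ times. By Lemma~\ref{lem-rho}(a), their number is $\ll X^5h_0^{-5}(\det D)^{-5}$. Finally, $(\det D)^{-5}$ is the volume of $D^{-1}CD^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp}]
By cyclic symmetry, we may assume that $\xi_1\ge\xi_2,\xi_3$. The points to be counted have $a(w)\ne0$. The element $\alpha(\xi)^{-1}$ multiplies $t_1e_i$ by $d_i$ and $e_i^*$ by $d_i^{-1}$, where
\[
(d_1,d_2,d_3,d_4)=\Bigl(\xi_1\xi_2\xi_3,\ \frac{\xi_1\xi_2}{\xi_3},\ \frac{\xi_1\xi_3}{\xi_2},\ \frac{\xi_1}{\xi_2\xi_3}\Bigr).
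\]
So it sends $w(a,S)$ to $w(a\det D,D^{-1}SD^{-1})$, where $D=\operatorname{diag}(d_i)$.

We have $d_1,d_2,d_3\ge1$ and $d_4^{-1}\le\min(\xi_2,\xi_3)\le\eta$, where $\eta=(\xi_1\xi_2\xi_3)^{1/3}$. Replacing $d_4$ by $\max(d_4,1)$ multiplies each coordinate of $w(a\det D,D^{-1}SD^{-1})$ by at most $\eta$. Apply Lemma~\ref{lem-cube} to the modified $D$, with $\eta X$ in place of $X$, and sum over cubes tiling $U(\R)$. The total is $\ll\eta^5X^5\int h^{-5}\,dS$, and the integral is finite by Lemma~\ref{lem-vol}.
\end{proof}

\subsection{Estimating the number of points in the main ball}\label{sec-ball}

\begin{proof}[Proof of Theorem~\ref{thm-ball}]
Each $\phi_v$ is a decreasing limit of continuous compactly supported functions, which may be taken locally constant if $v$ is finite. So we may assume that $\phi_v$ is such a function. Rescaling every $\phi_v$ by the same rational dilation of $W$ changes neither side, by the product formula. So we may also assume that each $\phi_p$ is supported in $W(\Z_p)$. By linearity, we may then take $\phi_p$ to be the characteristic function of $w_0+NW(\Z_p)$ for all $p$, where $w_0\in W(\Z)$ and $N\ge1$. Put $\beta=\prod_p\int\phi_p\,d\mu_p$.

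Let $\mathbb T$ be the torus $U(\R)/NU(\Z)$. For an integer $a\ne0$, the set
\[
R(a)=\{S\in U(\Q)/NU(\Z):w(a,S)\in w_0+NW(\Z)\}\subset\mathbb T
\]
is well defined, since translation by $NU(\Z)$ acts trivially on $W(\Z/N\Z)$. It has at most $N^{10}\rho(|a|)$ elements. Under the primary decomposition of $U(\Q)/NU(\Z)$, it is the product of the analogous sets $R_p(a)\subset U(\Q_p)/NU(\Z_p)$. We claim that, for either sign and every character $\chi$ of $\mathbb T$,
\begin{equation}\label{eq-weyl}
\sum_{0<\pm a\le Z}\ \sum_{S\in R(a)}\chi(S)=\frac{\beta Z^5}5\int_{\mathbb T}\chi(S)\,dS+o(Z^5).
\end{equation}

\medskip\noindent\emph{Case 1: $\chi$ is trivial.} For nonzero $a\in\Z_p$, put $r_p(a)=|a|_p^4\,|N|_p^{10}\,\#R_p(a)$. Then
\[
\int_{\Z_p}r_p(a)\,da=\int\phi_p\,d\mu_p,\qquad\text{and}\qquad\#R(a)=N^{10}a^4r(a)\quad\text{with }r(a)=\prod_pr_p(a).
\]
The function $r_p$ is invariant under multiplication by units congruent to $1$ modulo $N\Z_p$, and $r_p(a)=1$ if $p\nmid N$ and $p^2\nmid a$.

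For an integer $L\ge N$, let $\mathcal A_L$ be the set of integers $a$ with $v_p(a)\le L$ for $p\le L$ and $v_p(a)\le1$ for $p>L$. On $\mathcal A_L$ we have $r=\prod_{p\le L}r_p$, which there depends only on $a$ modulo a fixed power of $\prod_{p\le L}p$. By the elementary squarefree sieve, $r\cdot1_{\mathcal A_L}$ has mean value
\[
\prod_{p\le L}\int_{v_p(a)\le L}r_p(a)\,da\ \prod_{p>L}(1-p^{-2})
\]
over the integers of either sign. As $L\to\infty$, this tends to $\beta$, by the first claim of Lemma~\ref{lem-rho}. Integers outside $\mathcal A_L$ have $q(a)>L$, so they contribute at most $N^{10}\varepsilon(L)Z^5$ to~\eqref{eq-weyl}. Summing by parts and letting $L\to\infty$ proves~\eqref{eq-weyl} in this case.

\medskip\noindent\emph{Case 2: $\chi$ is nontrivial.} Write $\chi(S)=e(\sum_{i\le j}k_{ij}S_{ij}/N)$, where $e(x)=\exp(2\pi ix)$ and $Q(z)=\sum_{i\le j}k_{ij}z_iz_j$ is a nonzero integral quadratic form. Let $L$ exceed $N$ and all the $|k_{ij}|$.

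Suppose that $v_p(a)=1$ for some $p>L$. Then $R_p(a)$ consists of $0$ and the matrices $N\lambda zz^T/p$. Since $Q$ has $O(p^2)$ zeros in $\BP^3(\F_p)$, we have
\[
\sum_{S\in R_p(a)}\chi(S)=1+\sum_{z\in\BP^3(\F_p)}\ \sum_{\lambda\in\F_p^\times}e\Bigl(\frac{\lambda Q(z)}p\Bigr)=O(p^3),
\]
whereas $\#R_p(a)=p^4$. The sum over $R(a)$ factors over the primes, so it is $O(\#R(a)/L)$. These $a$ therefore contribute $O(N^{10}Z^5/L)$.

The remaining $a$ have density $0$, because $\prod_{p>L}(1-p^{-1}+p^{-2})=0$. By Lemma~\ref{lem-rho}(c), they contribute $o(Z^5)$. Letting $L\to\infty$ proves~\eqref{eq-weyl}.

\medskip
By~\eqref{eq-weyl} and Weyl's criterion, the measures $X^{-5}\sum_{a\neq0}\sum_{S\in R(a)}\delta_{(a/X,S)}$ on $\R\times\mathbb T$ converge to $\beta a^4\,da\,dS$ against compactly supported Riemann integrable functions. Tile $U(\R)$ by translates $C$ of $[0,N)^{10}$, each of which is a fundamental domain for $\mathbb T$. For each $C$ we obtain
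\[
X^{-5}\sum_{\substack{w=w(a,S)\in Y(\Q)\\S\in C}}\phi_X(w)\ \longrightarrow\ \beta\int_C\int_\R\phi_\infty(w(a,S))\,a^4\,da\,dS.
\]
By Lemma~\ref{lem-cube} with $D=1$, the left side is $\ll_\phi\int_Ch^{-5}\,dS$, uniformly in $X$ and $C$. So we may sum over $C$ by dominated convergence, and the theorem follows.
\end{proof}

\section{The second moment of $|\Sel_2(E)|$}

We now choose a test function that detects Selmer triples (\S\ref{sec-weights}), average it over $G(\Q)\backslash G(\BA)$ (\S\ref{sec-avg}), and deduce the main theorems (\S\ref{sec-end}). Fix $\Sigma$ as in Theorem~\ref{thm-key}.

\subsection{Introducing local weights}\label{sec-weights}

\begin{lemma}\label{lem-weight}
For each place $v$, there is an upper semicontinuous, compactly supported function $\phi_v\colon W(\Q_v)\to[0,\infty)$ such that, for nondegenerate $w\in Y(\Q_v)$,
\[
\int_{G(\Q_v)}\phi_v(gw)\,dg=\begin{cases}1&\text{if $w$ is soluble and $\iota(w)\in\Sigma_v$,}\\0&\text{otherwise.}\end{cases}
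\]
It satisfies $\int\phi_v\,d\mu_v=|c/4|_v\Vol(\Sigma_v)$.
\end{lemma}

\begin{proof}
Let $F$ be the set of soluble $w\in W(\Q_v)$ with $\iota(w)\in\Sigma_v$. It is $G(\Q_v)$-stable. It is also closed, because $\BP^1(\Q_v)$ is compact and the squares are closed in $\Q_v$. By Proposition~\ref{prop-int}, some compact set $K$ meets every nondegenerate orbit in $F\cap Y(\Q_v)$.

Choose a compact neighbourhood $\Omega$ of $1$ in $G(\Q_v)$, and a continuous compactly supported $\psi\ge0$ on $W(\Q_v)$ that equals $1$ on $\Omega K$. The function $\Psi(w)=\int_{G(\Q_v)}\psi(gw)\,dg$ is invariant, and it is lower semicontinuous by Fatou's lemma. At a nondegenerate $w\in F\cap Y(\Q_v)$, it is at least $\Vol(\Omega)$. It is also finite there: the map $g\mapsto gw$ is a finite morphism onto the closed subvariety $Y_{A,B}$ of $W$, and so is proper on $\Q_v$-points. Hence
\[
\phi_v=\frac{1_F\cdot\psi}{\max(\Psi,\Vol(\Omega))}\qquad(\text{with }1/\infty=0)
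\]
has the required properties.

There are $|E_{A,B}(\Q_v)/2E_{A,B}(\Q_v)|^2$ soluble orbits in $Y_{A,B}(\Q_v)$. So the last claim follows from Proposition~\ref{prop-jac} and (F5).
\end{proof}

\subsection{Applying the counting results}\label{sec-avg}

\begin{proposition}\label{prop-weighted}
Let $\displaystyle\mathcal N(X)=\sum_{(A,B)\in\EE_\Sigma(X)}\frac{(s-1)(s-2)}{|E_{A,B}(\Q)[2]|^2}$. Then $\displaystyle\limsup_{X\to\infty}X^{-5}\mathcal N(X)\le8\prod_v\Vol(\Sigma_v)$.
\end{proposition}

\begin{proof}
Let $\VV$ be a finite set of places containing $\infty$, the primes dividing $2N_0$, and the primes with $|c|_p\ne1$. Take $\phi_v$ from Lemma~\ref{lem-weight} for $v\in\VV$, and let $\phi_p$ be the characteristic function of $W(\Z_p)$ for $p\notin\VV$.

Call $w\in Y(\Q)$ \emph{generic} if none of its resolvents has a zero in $\BP^1(\Q)$. This condition is $G(\Q)$-invariant, and it forces the three leading coefficients to be nonzero. Define a function on $G(\Q)\backslash G(\BA)$ by
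\[
\theta_X(g)=\sum_{w\text{ generic}}\phi_X(g^{-1}w).
\]

We first bound its integral from below. By unfolding, the $G(\Q)$-orbit of a nondegenerate generic $w$ with invariants $(A,B)$ contributes
\begin{equation}\label{eq-unfold}
\frac1{|E_{A,B}(\Q)[2]|^2}\int_{G(\BA)}\phi_X(gw)\,dg
\end{equation}
to $\int\theta_X\,dg$. Let $(A,B)\in\EE_\Sigma(X)$. By Corollary~\ref{cor-param}, (F2), and (F4), the triples of nonzero Selmer elements with sum $0$ give $(s-1)(s-2)$ distinct generic orbits in $Y_{A,B}(\Q)$, each soluble at every place. For these orbits, the local factor of the integral in~\eqref{eq-unfold} is $1$ at each $v\in\VV$; at $v=\infty$, note that $w/X$ is soluble and has invariants $(A/X^2,B/X^3)\in\Sigma_\infty$. At $p\notin\VV$, the local factor is at least $\Vol(G(\Z_p))$, by Proposition~\ref{prop-int}(a). Therefore
\begin{equation}\label{eq-lower}
\mathcal N(X)\prod_{p\notin\VV}(1-p^{-2})^3\le\int_{G(\Q)\backslash G(\BA)}\theta_X(g)\,dg.
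\end{equation}

We next bound $\theta_X$ from above. For fixed $g$, the functions $w\mapsto\phi_v(g_v^{-1}w)$ form a test function with the same integrals as $\phi$. Theorem~\ref{thm-ball}, Lemma~\ref{lem-weight}, and the product formula give
\begin{equation}\label{eq-pointwise}
\limsup_{X\to\infty}X^{-5}\theta_X(g)\le\prod_{v\in\VV}\Vol(\Sigma_v)\prod_{p\notin\VV}\mu_p(Y_{\Z_p}).
\end{equation}

To integrate this inequality, we need a dominating function. By reduction theory, $G(\Q)\backslash G(\BA)$ has a fundamental domain inside $\mathfrak S^3\times G(\widehat\Z)$, where
\[
\mathfrak S=\Bigl\{\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}\xi^{-1}&0\\0&\xi\end{pmatrix}k:\ |u|\le\tfrac12,\ \xi\ge\tfrac12,\ k\in\SO_2(\R)\Bigr\}.
\]
Haar measure on $\mathfrak S$ is a multiple of $\xi^{-2}\,du\,d^\times\xi\,dk$. For $g$ in this domain, $\alpha(\xi)^{-1}g_\infty$ lies in a fixed compact set. So $\phi_X(g^{-1}w)\ne0$ implies that $\|\alpha(\xi)^{-1}w\|\ll_\phi X$, and that $Nw\in Y_\Z$ for an integer $N$ depending only on $\phi$. Replacing $\xi_i$ by $\max(\xi_i,1)$ affects only the implied constant. As $\phi_X$ is bounded independently of $X$, Theorem~\ref{thm-cusp} gives
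\[
X^{-5}\theta_X(g)\ll_\phi(\xi_1\xi_2\xi_3)^{5/3}.
\]
Since $5/3<2$, the right side is integrable. Fatou's lemma, together with~\eqref{eq-tam}, \eqref{eq-lower}, and~\eqref{eq-pointwise}, now yields
\[
\limsup_{X\to\infty}X^{-5}\mathcal N(X)\le8\prod_{v\in\VV}\Vol(\Sigma_v)\prod_{p\notin\VV}\frac{\mu_p(Y_{\Z_p})}{(1-p^{-2})^3}.
\]
By Lemma~\ref{lem-vol}, the last product tends to $1$ as $\VV$ grows.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec-end}

\begin{proof}[Proof of Theorem~\ref{thm-key}]
By Proposition~\ref{prop-weighted}, it suffices to show that the curves with a rational point of order $2$ contribute $o(X^5)$. For such a curve and every $p$, the pair $(A,B)$ lies in
\[
\Sigma_p'=\{(A,B)\in\Z_p^2:x^3+Ax+B\text{ has a root modulo }p\}.
\]
For $p\ge5$, exactly $(p^2-1)/3$ of the cubics $x^3+Ax+B$ over $\F_p$ are irreducible, so $\Vol(\Sigma'_p)\le3/4$. Thus $\prod_p\Vol(\Sigma_p')=0$. Now apply Proposition~\ref{prop-weighted} to $\Sigma_\infty$ and the sets $\Sigma_p'$, and use $|E(\Q)[2]|^2\le16$.
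\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-main2}]
In a large family, Theorem~\ref{thm-key} and~\eqref{eq-first} show that the average of $(s-1)(s-2)$ has limsup at most $8$, while the average of $s$ tends to $3$. Since
\[
s^2=(s-1)(s-2)+3s-2,
\]
the average of $s^2$ has limsup at most $8+9-2=15$. The average in Theorem~\ref{thm-main2} is $\sum s(s-1)\big/\sum(s-1)$, whose limsup is therefore at most $(15-3)/(3-1)=6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava, The density of discriminants of quartic rings and fields, \emph{Ann. of Math.} 162 (2005), 1031--1063.

\bibitem{BG} M.~Bhargava and B.~H.~Gross, Arithmetic invariant theory, in \emph{Symmetry: Representation Theory and Its Applications}, Progr. Math. 257, Birkh\"auser, 2014, 33--54.

\bibitem{BH} M.~Bhargava and W.~Ho, Coregular spaces and genus one curves, \emph{Camb. J. Math.} 4 (2016), 1--119.

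\bibitem{BS} M.~Bhargava and A.~Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, \emph{Ann. of Math.} 181 (2015), 191--242.

\bibitem{BSS} M.~Bhargava, A.~Shankar, and A.~A.~Swaminathan, The second moment of the size of the $2$-Selmer group of elliptic curves, arXiv:2110.09063.

\bibitem{BSS2} M.~Bhargava, A.~Shankar, and A.~A.~Swaminathan, The second moment of the size of the $2$-class group of monogenized cubic fields, arXiv:2506.05539.

\bibitem{BSD} B.~J.~Birch and H.~P.~F.~Swinnerton-Dyer, Notes on elliptic curves I, \emph{J. Reine Angew. Math.} 212 (1963), 7--25.

\bibitem{Cr} J.~E.~Cremona, Classical invariants and $2$-descent on elliptic curves, \emph{J. Symbolic Comput.} 31 (2001), 71--87.

\bibitem{Fi} T.~Fisher, On binary quartics and the Cassels--Tate pairing, arXiv:2208.14977.

\bibitem{FMT} J.~Franke, Yu.~I.~Manin, and Yu.~Tschinkel, Rational points of bounded height on Fano varieties, \emph{Invent. Math.} 95 (1989), 421--435.

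\bibitem{Pe} E.~Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano, \emph{Duke Math. J.} 79 (1995), 101--218.

\bibitem{Po} B.~Poonen, Average rank of elliptic curves [after Manjul Bhargava and Arul Shankar], S\'eminaire Bourbaki, Exp.~1049, \emph{Ast\'erisque} 352 (2013).

\bibitem{PR} B.~Poonen and E.~Rains, Random maximal isotropic subspaces and Selmer groups, \emph{J. Amer. Math. Soc.} 25 (2012), 245--269.

\bibitem{Si} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{We} A.~Weil, \emph{Adeles and Algebraic Groups}, Progr. Math. 23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
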